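\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Collineation groups of free planes and polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the collineation group of a projective plane or generalized polygon which is freely generated by a finite configuration acts properly on a CAT(0) cube complex and satisfies the Tits alternative. For Hall's free plane $\pi^m$, we show that the largest rank of a free abelian group of collineations is $m-3$, and that the rational homology of the collineation group is infinite-dimensional exactly in degrees $1,\dots,m-4$. For $m\ge 11$ it vanishes in all higher degrees.
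\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Hall's free projective plane $\pi^m$, for $m\ge4$, is built from a line, $m-2$ points on it and two points off it, by adding joins and intersections with no unforced coincidences \cite{Hall}. Tits extended this construction to generalized polygons \cite{Tits}; a survey can be found in \cite{FS}. Since the work of Kopejkina \cite{Kop}, the theory of these geometries has been modeled on that of free groups.

For automorphisms, the analogy has not been carried far. Sandler gave generators and a presentation for the collineation group of $\pi^4$ \cite{San1,San2}, which was studied further by Iden \cite{Iden}, and Alltop investigated finite groups of collineations \cite{Alltop}. For $m\ge5$, the structure of $\Aut(\pi^m)$ has remained an open problem. We know of no earlier answer to three basic questions: on what kind of space does this group act properly, does it satisfy the Tits alternative, and in which degrees does it have homology?

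Here, we address all three. The first two answers, given in Theorems \ref{thm:cube}, \ref{thm:tits} and \ref{thm:rank}, apply to any generalized polygon $\Gamma$ which is freely generated by a finite configuration, whether or not that configuration is open.

\begin{thmA}
The group $\Aut(\Gamma)$ acts properly on a locally finite CAT(0) cube complex. In particular, it has the Haagerup property.
\end{thmA}

\begin{thmB}
Every subgroup of $\Aut(\Gamma)$ either contains a free group of rank two or is finitely generated and virtually abelian. The largest rank of a free abelian subgroup of $\Aut(\pi^m)$ is $m-3$.
\end{thmB}

Theorem B is not a formal consequence of Theorem A. Our complex is usually infinite-dimensional, and Thompson's group $F$, which violates the Tits alternative, also acts properly on such a complex \cite{Farley}. The extra ingredient is a chain condition for stabilizers of finite configurations.

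We then use the same complex to study homology, in Propositions \ref{prop:lower} and \ref{prop:upper}.

\begin{thmC}
The vector space $H_j(\Aut(\pi^m);\Q)$ has countably infinite dimension for $1\le j\le m-4$, is finite-dimensional for $j\ge m-3$, and is zero for $j\ge\max(m-3,8)$.
\end{thmC}

The rational homology is thus completely determined for $m\ge11$. For smaller $m$, we do not compute the finite-dimensional groups in degrees $m-3\le j\le7$.

Several of our methods have counterparts elsewhere. The cube complex follows the pattern of those of Stein and Farley for Thompson groups \cite{Stein,Farley} and of Lonjou and Urech for Cremona groups \cite{LU}. The use of the algebraic torus theorem to obtain a Tits alternative is due to Sageev and Wise \cite{SW}, whose induction on dimension we replace by our chain condition. The homomorphisms which detect homology resemble the invariants of birational maps of Lin and Shinder \cite{LS}, and the vanishing argument is a form of Bestvina--Brady Morse theory \cite{BB}. The rank function and the closure operator are standard tools for free geometries, for which see \cite{Hall,Sieb,FS,HP}; we prove what we need about them.

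We begin with the finite configurations which freely generate a polygon, and then assemble them into a cube complex. Next we treat subgroups, and in the last section we specialize to Hall's planes. An appendix states the results that we quote and contains one deferred proof.

\section{Scaffolds in generalized polygons}

Fix $n\ge3$. A \emph{generalized $n$-gon} is a bipartite graph $\Gamma$ of diameter $n$ and girth $2n$, whose two types of vertices are called points and lines. Projective planes are the case $n=3$. All isomorphisms preserve types, so that $\Aut(\Gamma)$ is the collineation group. We regard a set of vertices as an induced subgraph, and paths have no repeated vertices.

\begin{defn}
Let $A$ be a set of vertices. A \emph{handle over $A$} is a set $h=\{x_1,\dots,x_{n-2}\}$ disjoint from $A$ such that the edges of $A\cup h$ not lying in $A$ are exactly those of a path $a,x_1,\dots,x_{n-2},b$ with $a,b\in A$. This path is the \emph{arc} of $h$, and $a,b$ are its \emph{ends}.

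A finite set $A$ is a \emph{scaffold} if $\Gamma$ is the union of a finite or infinite sequence
\[ A=A_0\subset A_1\subset A_2\subset\cdots \]
in which each $h_i=A_i\setminus A_{i-1}$ is a handle over $A_{i-1}$. We call such a sequence a \emph{tower} over $A$. We say that $\Gamma$ is \emph{freely generated by a finite configuration} if it has a scaffold.
\end{defn}

\begin{ex}
In a plane, a handle is a single element incident with exactly two elements of $A$. Hall's free completion of a finite partial plane adds finitely many such elements at each stage, so the initial configuration is a scaffold. The same holds for the completion of Tits, which repeatedly joins vertices at distance $n+1$ by new paths of length $n-1$.
\end{ex}

From now on we assume that $\Gamma$ has a scaffold, and we write $G=\Aut(\Gamma)$. Observe that every finite set lies in a scaffold. Moreover, if $A$ is a scaffold and $h\subset A$ is a handle over $A\setminus h$, then $A\setminus h$ is a scaffold.

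\begin{lem}\label{lem:handles}
Let $A$ be a scaffold, with a tower as above.
\begin{enumerate}
\item[(a)] A path of length at most $n-1$ with both ends in $A$ either lies in $A$ or is the arc of some $h_i$.
\item[(b)] The handles over $A$ are the $h_i$ with both ends in $A$. They are pairwise disjoint and non-adjacent, and the union of $A$ with any set of them is a scaffold.
\item[(c)] Vertices $a,b\in A$ are the ends of a handle over $A$ if and only if their distance in $\Gamma$ has the parity of $n-1$ and no path of length at most $n-1$ joins them in $A$. The handle is then unique.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), suppose that the path is not in $A$, and let $h_i$ be the last handle which it meets. The path lies in $A_i$, where the vertices of $h_i$ have valency two, and its ends are not in $h_i$. It therefore contains the whole arc of $h_i$, and equals this arc because of its length.

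For (c), the parity condition and the diameter give a path of length at most $n-1$ from $a$ to $b$. If it is not in $A$, it is the arc of a handle over $A$ by (a). The converse and the uniqueness hold because $\Gamma$ has no cycle of length less than $2n$. In particular, there are finitely many handles over $A$.

The first claim of (b) follows from (a). If $h_i$ has its ends in $A$, then it is adjacent to no $h_j$ with $j<i$. This proves the second claim, and shows that such handles can be moved to the beginning of the tower.
\end{proof}

Scaffolds can be recognized numerically. For a finite set $T$ spanning $e(T)$ edges, let
\[ \delta(T)=(n-1)|T|-(n-2)e(T). \]
Attaching a handle does not change $\delta$.

\begin{lem}\label{lem:delta}
Let $A$ be a scaffold with a chosen tower, and let $T\supseteq A$ be finite. Then $\delta(T)\ge\delta(A)$, and the following are equivalent:
\begin{enumerate}
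\item $\delta(T)=\delta(A)$;
\item $T$ contains the whole arc of each $h_i$ which it meets;
\item $T$ is a scaffold.
\end{enumerate}
In that case $T$ is obtained from $A$ by attaching handles successively. All scaffolds have the same value of $\delta$.
\end{lem}

\begin{proof}
Suppose that $T$ meets $h_i$ in $k>0$ vertices, and compare $T\cap A_{i-1}$ with $T\cap A_i$. If $T$ contains the whole arc, then $\delta$ is unchanged. Otherwise at most $k$ edges are added, and $\delta$ increases by at least $k$. We obtain the inequality and the equivalence of (1) and (2). If (2) holds, then $T$ is obtained by attaching handles, and it is a scaffold by Lemma \ref{lem:handles}(b).

Any scaffold $A'$ lies in some $A_i$, so $\delta(A')\le\delta(A_i)=\delta(A)$. By symmetry $\delta(A')=\delta(A)$, and hence (3) implies (1).
\end{proof}

We denote the common value of $\delta$ on scaffolds by $r$. For $\pi^m$ we have $r=m+4$.

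\begin{prop}\label{prop:extend}
Every isomorphism between two scaffolds extends uniquely to an element of $G$. In particular, the stabilizer of a scaffold $A$ is the finite group $\Aut(A)$.
\end{prop}

\begin{proof}
Let $A^+$ be the union of $A$ with all handles over it. By Lemma \ref{lem:handles}, it is a scaffold, and an isomorphism $A\to B$ extends uniquely to an isomorphism $A^+\to B^+$. Each handle of a tower over $A$ lies in one of the sets $A,A^+,A^{++},\dots$, by induction and Lemma \ref{lem:handles}(a). These sets thus exhaust $\Gamma$, as do the corresponding sets for $B$.
\end{proof}

\section{The cube complex of a polygon}

In this section we construct the complex of Theorem A, and then describe the feature of its hyperplanes which is needed for Theorem B.

\subsection{The complex of scaffolds}

\begin{const}
The cube complex $X$ has the scaffolds as its vertices. For each scaffold $A$ and each set $\{h_1,\dots,h_k\}$ of handles over $A$, it has a $k$-cube with vertices $A\cup\bigcup_{i\in I}h_i$, for $I\subseteq\{1,\dots,k\}$.
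\end{const}

By Lemma \ref{lem:delta}, the vertices of a cube are all the scaffolds lying between its smallest and largest vertices. It follows that two cubes are disjoint or meet in a common face. We write $d$ for the path metric on the $1$-skeleton of $X$.

\begin{thm}\label{thm:cube}
The complex $X$ is a locally finite CAT(0) cube complex, and $G$ acts properly on it.
\end{thm}

We verify the two conditions of Gromov's criterion separately.

\begin{prop}\label{prop:flag}
The link of each vertex of $X$ is a finite flag complex.
\end{prop}

\begin{proof}
The edges at $A$ correspond to the handles over $A$, which we call upper, and to the subsets $h\subset A$ which are handles over $A\setminus h$, which we call lower. There are finitely many of each.

A set of these handles spans a cube if and only if all of them are handles over the set obtained from $A$ by deleting the lower ones. This happens exactly when the lower ones are pairwise disjoint and no end of any of the handles lies in a lower one. Both are conditions on pairs of handles.
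\end{proof}

\begin{prop}\label{prop:simply}
The complex $X$ is connected and simply connected.
\end{prop}

\begin{proof}
Any two scaffolds lie in a third, and are joined to it by Lemma \ref{lem:delta}. Now consider a nonconstant edge loop, and choose a scaffold $T$ containing all its vertices. At a vertex $A$ of least cardinality, the neighbors in the loop are $A\cup h$ and $A\cup h'$. If $h=h'$, we cancel the two edges. Otherwise we push the loop across a square, replacing $A$ by $A\cup h\cup h'$.

All vertices remain subsets of $T$. The first move shortens the loop, and the second preserves its length while increasing the sum of the cardinalities. The process therefore ends with a constant loop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
The complex is CAT(0) by Propositions \ref{prop:flag} and \ref{prop:simply} and Theorem \ref{thm:gromov}. Its balls are finite, and its vertex stabilizers are finite by Proposition \ref{prop:extend}. Hence $\{g\in G\mid d(A,gA)\le R\}$ is finite for all $A$ and $R$.
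\end{proof}

\subsection{Hyperplanes and ends}

Let $\mathcal H$ be the set of halfspaces of $X$, and let $M_A\subset\mathcal H$ consist of those containing $A$. Then
\[ gM_A=M_{gA}\quad\text{and}\quad |M_A\mathbin\triangle M_B|=2d(A,B). \]
Thus $g\mapsto 1_{M_{gA}}-1_{M_A}$ is a proper cocycle with values in $\ell^2(\mathcal H)$. This is the Haagerup property, and the proof of Theorem A is complete.

Opposite edges of a square attach the same handle. Each hyperplane, and each of its two halfspaces, therefore has a handle as its \emph{label}. Different hyperplanes may have the same label.

For a finitely generated group $H$ with a subgroup $K$, we denote by $e(H,K)$ the number of ends of the Schreier graph of $H/K$.

\begin{lem}\label{lem:ends}
Let $H\le G$ be finitely generated and infinite, and let $A$ be a scaffold. There is a halfspace, with $H$-orbit $O$, stabilizer $K\le H$ and label $h$, such that:
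\begin{enumerate}
\item[(a)] the set $M_A\cap O$ is infinite, has infinite complement in $O$, and has finite boundary in the Schreier graph, so that $e(H,K)\ge2$; and
\item[(b)] the group $K$ preserves $h$, and some vertex of $h$ has infinite $H$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
The set $M_A\mathbin\triangle sM_A$ is finite for each generator $s$ of $H$. Hence $M_A\cap O$ has finite boundary for every orbit $O$, and it is $H$-invariant for all but finitely many. If it were finite or cofinite in each of the remaining orbits, then $|M_A\mathbin\triangle gM_A|$ would be bounded on $H$, contrary to properness. So some orbit satisfies (a).

Clearly $K$ preserves $h$. Suppose that $h$ has finitely many $H$-translates, and choose a scaffold $B$ containing all of them. For $g\in H$, the scaffold $gB$ also contains them. Join $B$ to $gB$ by a path going up to a common larger scaffold and then down. Each edge of this path is labeled by a handle disjoint from $B$ or from $gB$, so no halfspace in $O$ separates $B$ from $gB$. Thus $M_B\cap O$ is $H$-invariant, and is either empty or all of $O$. It differs from $M_A\cap O$ by a finite set, which contradicts (a).
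\end{proof}

\section{The Tits alternative for collineation groups}

The goal of this section is the following theorem.

\begin{thm}\label{thm:tits}
A subgroup of $G$ which contains no free group of rank two is finitely generated and virtually abelian.
\end{thm}

We first introduce the quantity on which we induct, and then prove some facts about virtually abelian subgroups.

\subsection{Closures of finite sets}

\begin{defn}
A \emph{loose piece} of a finite set $T$ is a single vertex of valency at most one in $T$, or a subset $h$ which is a handle over $T\setminus h$. For $S\subseteq T$, to \emph{prune $T$ over $S$} is to delete, one after another, loose pieces disjoint from $S$. We say that $T$ is \emph{confined over $S$} if it has no such piece.
\end{defn}

Deleting a vertex of valency at most one lowers $\delta$ by at least one, while deleting a handle preserves $\delta$.

\begin{lem}\label{lem:closure}
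For each finite set $S$ there is a largest finite set $\cl(S)$ confined over $S$. It is obtained by pruning any scaffold containing $S$ as far as possible over $S$. If $S\subseteq S'$, then $\cl(S')$ can be pruned over $S$ to $\cl(S)$.
\end{lem}

\begin{proof}
Suppose that $T\subseteq T'$ and that a loose piece $p$ of $T'$ meets $T$. Then $p$ contains a loose piece of $T$: either $p$ is a handle whose whole arc lies in $T$, or some vertex of $p\cap T$ has valency at most one in $T$. Consequently, a subset of $T'$ confined over $S$ survives every pruning of $T'$ over $S$.

Let $C$ result from pruning a scaffold $A\supseteq S$ as far as possible, and let $T$ be confined over $S$. A scaffold containing $A\cup T$ can be pruned to $A$ by Lemma \ref{lem:delta}, and then to $C$. Hence $T\subseteq C$, which proves the first two claims.

The first observation also shows that $\cl(S)\cup S'$ is confined over $S'$, so $\cl(S)\subseteq\cl(S')$. Pruning $\cl(S')$ as far as possible over $S$ leaves a confined set containing $\cl(S)$, and hence equal to it.
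\end{proof}

Let $\rho(S)=\delta(\cl(S))$. By the lemma, $\rho$ is monotone and bounded above by $r$.

\begin{prop}\label{prop:chain}
Suppose that $H\le G$ preserves a finite set $S$, and that a finite set $S'\supseteq S$ contains a vertex with infinite $H$-orbit. Then $\rho(S')>\rho(S)$.
\end{prop}

\begin{proof}
The group $H$ preserves $\cl(S)$, so a subgroup of finite index fixes it pointwise. If $\rho(S')=\rho(S)$, then $\cl(S')$ is obtained from $\cl(S)$ by attaching handles only. An arc is determined by its ends, so this subgroup fixes $\cl(S')$ pointwise. All vertices of $S'$ then have finite $H$-orbits.
\end{proof}

\subsection{Virtually abelian subgroups}

We begin with two bounds. We postpone the proof of the first to the appendix; for the planes $\pi^m$, compare \cite{Alltop}.

\begin{lem}\label{lem:finite}
The finite subgroups of $G$ have bounded order.
\end{lem}

\begin{lem}\label{lem:rank}
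If a subgroup $H\cong\Z^a$ preserves a finite set $S$, then $a\le r-\rho(S)$.
\end{lem}

\begin{proof}
We induct on $a$, the case $a=0$ being clear. For $a>0$, take $K$ and $h$ from Lemma \ref{lem:ends}. The abelian group $H/K$ has more than one end, so $K\cong\Z^{a-1}$. Since $K$ preserves $S\cup h$, Proposition \ref{prop:chain} gives
\[ a-1\le r-\rho(S\cup h)\le r-\rho(S)-1.\qedhere \]
\end{proof}

The \emph{translation length} of $g\in G$ is $\tau(g)=\lim_k d(A,g^kA)/k$. It is independent of $A$, invariant under conjugation, and subadditive on commuting elements, and it satisfies $\tau(g^k)=|k|\tau(g)$. The first part of the next lemma is a form of a theorem of Haglund \cite{Haglund}.

\begin{lem}\label{lem:norm}
If $g$ has infinite order, then $\tau(g)\ge1/2$. On a subgroup $T\cong\Z^a$, the function $\tau$ is the restriction of a norm on $T\otimes\R$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:ends} to $\langle g\rangle$. The orbit $O$ is a copy of $\Z$, in which $M_A\cap O$ differs from a half-line by a finite set. Hence $2d(A,g^kA)\ge k-c$ for some constant $c$, and $\tau(g)\ge1/2$.

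On $T$, the function $\tau$ extends to a seminorm on $T\otimes\R$. If it were not a norm, the set $\{\tau<1/2\}$ would have infinite volume. By Minkowski's theorem it would then contain a nonzero element of $T$.
\end{proof}

\begin{lem}\label{lem:ascending}
If $C\le G$ is finitely generated and virtually abelian and $tCt^{-1}\subseteq C$, then $\langle C,t\rangle$ is virtually abelian. Consequently, every virtually polycyclic subgroup of $G$ is virtually abelian.
\end{lem}

\begin{proof}
Let $e$ be the index of a normal free abelian subgroup of finite index in $C$, and let $T$ be generated by the $e$-th powers in $C$. Then $T$ is normal, free abelian and of finite index, and $tTt^{-1}\subseteq T$.

Conjugation by $t$ is injective and preserves $\tau$, so it permutes each of the finite sets $\{x\in T\mid\tau(x)\le R\}$. Thus $tTt^{-1}=T$, and some $t^k$ with $k>0$ centralizes $T$. The induced endomorphism of the finite group $C/T$ is injective, so $t$ normalizes $C$. It follows that the abelian group $\langle T,t^k\rangle$ has finite index in $\langle C,t\rangle$. The last claim follows by induction along a polycyclic series.
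\end{proof}

\begin{lem}\label{lem:local}
If every finitely generated subgroup of $H\le G$ is virtually abelian, then $H$ is finitely generated and virtually abelian.
\end{lem}

\begin{proof}
By Lemma \ref{lem:rank}, we can choose $T\cong\Z^a$ in $H$ with $a$ maximal. It suffices to bound $[Q:T]$ for finitely generated groups $Q$ with $T\le Q\le H$.

Such a group has a normal subgroup of finite index isomorphic to $\Z^a$. Let $Q_0$ be its centralizer in $Q$. Then $[Q:Q_0]$ is the order of a finite subgroup of $\GL_a(\Z)$, and so is bounded. Also $T\le Q_0$, since $T$ centralizes a subgroup of finite index in this copy of $\Z^a$. By Schur's theorem $Q_0$ has finite commutator subgroup. Its torsion elements therefore form a finite normal subgroup $N$, whose order is bounded by Lemma \ref{lem:finite}.

The quotient $\Lambda=Q_0/N$ is a lattice with $T\subseteq\Lambda\subset T\otimes\R$. Each $q\in Q_0$ has a positive power in $T$, so the norm of its image is $\tau(q)$. By Lemma \ref{lem:norm}, the open balls of radius $1/4$ about the points of $\Lambda$ are disjoint. Comparing volumes bounds $[\Lambda:T]$, and hence $[Q:T]=[Q:Q_0]\,|N|\,[\Lambda:T]$.
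\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{thm:tits}]
We prove the theorem for subgroups $H$ preserving a finite set $S$, by induction on $r-\rho(S)$. The general statement is the case $S=\varnothing$. By Lemma \ref{lem:local}, we may assume that $H$ is finitely generated and infinite.

Take $K$ and $h$ from Lemma \ref{lem:ends}. Then $K$ preserves $S\cup h$, and $\rho(S)<\rho(S\cup h)\le r$ by Proposition \ref{prop:chain}. This is impossible if $\rho(S)=r$, which settles the base case. Otherwise $K$ is finitely generated and virtually abelian by induction.

Since $e(H,K)\ge2$, Theorem \ref{thm:torus} applies to $H$. A non-elementary Fuchsian group contains a free group of rank two, so $H$ is virtually polycyclic or splits over a virtually polycyclic group $C$. In the latter case, Proposition \ref{prop:split} shows that either $C$ is normal with infinite dihedral quotient, so that $H$ is again virtually polycyclic, or $H=\langle C,t\rangle$ with $tCt^{-1}\subseteq C$. In every case $H$ is virtually abelian by Lemma \ref{lem:ascending}.
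\end{proof}

\section{The collineation groups of Hall's planes}

For the rest of the paper, apart from the appendix, let $\Gamma=\pi^m$ and $k=m-4$. Thus $\delta(T)=2|T|-e(T)$ and $r=k+8$. We write $xy$ for the common neighbor of two distinct elements of the same type.

Hall's configuration consists of a line $\ell$, points $p,s_0,\dots,s_k$ on $\ell$, and points $u,v$ off $\ell$. Adding the lines $uv$, $up$, $vp$ and the intersection $o$ of $uv$ with $\ell$, we obtain a scaffold
\[ C\cup\{s_0,\dots,s_k\},\qquad C=\{\ell,p,u,v,uv,up,vp,o\}, \]
in which each $s_j$ has valency one.

\begin{lem}\label{lem:nine}
A finite subset $T$ of $\pi^m$ with at least nine elements has $\delta(T)\ge8$.
\end{lem}

\begin{proof}
Hall's configuration can be pruned to the empty set, so $\cl(\varnothing)=\varnothing$. Every nonempty finite set therefore has an element of valency at most two. Deleting it does not increase $\delta$, so we may assume that $|T|=9$. We must show that $e(T)\le10$.

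Let $T$ have $\alpha\le4$ elements of one type, and let $d_1,\dots,d_{9-\alpha}$ be the valencies of the others. There are no $4$-cycles, so
\[ e(T)-(9-\alpha)=\sum_i(d_i-1)\le\sum_i\binom{d_i}{2}\le\binom{\alpha}{2}. \]
This gives $e(T)\le10$ unless $\alpha=4$ and equality holds throughout. But equality forces $d_i\le2$ for all five values of $i$, and then $e(T)\le10$ again.
\end{proof}

\subsection{Sliding a free element}

Our source of collineations is the following use of perspectivities.

\begin{const}
Let $R\cup\{z_0\}$ be a scaffold in which $z_0\notin R$ has a single neighbor $w_0$. A \emph{track} is a sequence $w_0,w_1,\dots$ in $R$ such that consecutive terms are non-incident elements of opposite types, and $w_{i+1}\ne w_{i-1}$. We define $z_{i+1}=z_iw_{i+1}$ recursively.
\end{const}

\begin{lem}\label{lem:slide}
The $z_i$ are distinct and lie outside $R$. The set $R\cup\{z_0,\dots,z_i\}$ is a scaffold, whose edges outside $R$ join each $z_j$ to $w_j$ and consecutive $z_j$ to each other. The set $R\cup\{z_i\}$ is also a scaffold.

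If the track has period $L$, there is a collineation of infinite order which fixes $R$ pointwise and sends $z_i$ to $z_{i+L}$.
\end{lem}

\begin{proof}
Assume the first two claims up to $i$. The neighbors of $z_i$ in $R\cup\{z_0,\dots,z_i\}$ are $w_i$ and, if $i>0$, also $z_{i-1}$. Neither is incident with $w_{i+1}$, by the definition of a track. So $z_{i+1}$ is a handle over this scaffold by Lemma \ref{lem:handles}, which proves the claims for $i+1$.

Deleting the handles $z_0,\dots,z_{i-1}$ in turn leaves the scaffold $R\cup\{z_i\}$. If the track has period $L$, Proposition \ref{prop:extend} gives a collineation fixing $R$ with $z_0\mapsto z_L$. It sends $z_i$ to $z_{i+L}$ by induction, and hence has infinite order.
\end{proof}

We say that this collineation \emph{slides} $z_0$ along the track. The set $C$ contains a track of period six, namely
\begin{equation}\label{eq:hexagon}
\ell,\ u,\ vp,\ o,\ up,\ v,\ \ell,\ \dots.
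\end{equation}

\begin{thm}\label{thm:rank}
The largest rank of a free abelian subgroup of $\Aut(\pi^m)$ is $m-3$.
\end{thm}

\begin{proof}
For $0\le j\le k$, let $g_j$ slide $s_j$ along \eqref{eq:hexagon}. It preserves the subplane generated by $C\cup\{s_j\}$, and fixes pointwise the one generated by $C\cup\{s_i\}$ for each $i\ne j$. The $g_j$ therefore commute. Since $s_j$ has infinite orbit under $g_j$, they generate a copy of $\Z^{k+1}$.

Conversely, let $H\cong\Z^a$ with $a>0$. Lemma \ref{lem:ends} gives a subgroup $K\cong\Z^{a-1}$ fixing an element with infinite $H$-orbit. Because $H$ is abelian, $K$ fixes the whole orbit, and in particular a set $S$ of nine elements. Lemmas \ref{lem:rank} and \ref{lem:nine} give $a-1\le r-\rho(S)\le r-8=k$.
\end{proof}

\subsection{Constructing homology classes}

We detect classes by counting edges of $X$. Consider an edge from $A$ to $A\cup\{x\}$, where $x$ is a point, and let $y,y'$ be the two lines of $A$ through $x$. The \emph{weight} of this edge is $|\cl(\{y,y'\})|$. Edges which attach a line have no weight.

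Opposite edges of a square have the same weight. Thus the number of edges of weight $N$ in a path, counted positively going up and negatively going down, depends only on the ends of the path. Applying this count to a path from $A$ to $gA$ defines a homomorphism $\varphi_N\colon G\to\Z$, independent of $A$. Together these give a homomorphism
\[ \varphi\colon G\longrightarrow\bigoplus_N\Z. \]

\begin{prop}\label{prop:lower}
For $1\le j\le m-4$, the space $H_j(G;\Q)$ has countably infinite dimension.
\end{prop}

\begin{proof}
The group $G$ is countable, so we only need a lower bound. Let $t_0=s_0,t_1,t_2,\dots$ be the elements obtained by sliding $s_0$ along \eqref{eq:hexagon}; those of even index are points. Let $q=t_1t_5$. For $i\ge8$ with $i\equiv2\pmod6$, let
\[ L_i=t_0t_i\quad\text{and}\quad B_i=C\cup\{t_0,\dots,t_i,L_i\}. \]
By Lemma \ref{lem:slide}, neither $t_0,t_i$ nor $t_1,t_5$ have a common neighbor in the scaffold $C\cup\{t_0,\dots,t_i,s_1,\dots,s_k\}$. Hence $L_i$ and $q$ are handles over it, and
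\[ R_i=B_i\cup\{q,s_1,\dots,s_k\} \]
is a scaffold in which $L_i$ and $q$ have valency two. Note that $|B_i|=i+10$.

Every element of $B_i$ other than $L_i$ has valency at least three in $B_i$. Indeed, this is clear for the $t_h$; the elements $p$ and $uv$ have valency three in $C$; and each term of \eqref{eq:hexagon} has two neighbors in $C$ and one among $t_0,\dots,t_5$.

For $1\le b\le k$, let $\gamma_{i,b}$ slide $z_0=s_b$ along the track $\ell,q,L_i,u,\ell,\dots$ of period four. Put $R=R_i\setminus\{s_b\}$. We join $R_i$ to $\gamma_{i,b}R_i=R\cup\{z_4\}$ by adding $z_{h+1}$ and then deleting $z_h$, for $h=0,1,2,3$. Four edges of this path have weights: we delete $z_0$, add $z_2$, delete $z_2$ and add $z_4$. The corresponding pairs of lines are
\[ \{\ell,z_1\},\qquad\{z_1,L_i\},\qquad\{L_i,z_3\},\qquad\{z_3,\ell\}. \]
We compute their closures by pruning $R\cup\{z_1\}$ or $R\cup\{z_3\}$, deleting first the remaining points among $s_1,\dots,s_k$. Since $z_1$ passes through $q$ and $z_3$ through $u$, we find
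\[ \cl(\{z_1,L_i\})=B_i\cup\{q,z_1\},\qquad \cl(\{L_i,z_3\})=B_i\cup\{z_3\}. \]
These sets have $i+12$ and $i+11$ elements. For the other two pairs we can delete $L_i,t_i,t_{i-1},\dots,t_6$ in turn, so their closures have at most $16$ elements. Therefore
\[ \varphi_{i+12}(\gamma_{i,b})=1\quad\text{and}\quad\varphi_N(\gamma_{i,b})=0\ \text{ for }N>i+12. \]
In particular, vectors $\varphi(\gamma_{i,b})$ with distinct values of $i$ are linearly independent.

The collineation $\gamma_{i,b}$ fixes $C\cup\{s_0\}$ and each $s_{b'}$ with $b'\ne b$, and it sends $s_b$ into the subplane generated by $C\cup\{s_0,s_b\}$. Hence $\gamma_{i,b}$ and $\gamma_{i',b'}$ commute when $b\ne b'$. For $j\le k$, any admissible indices $i_1<\dots<i_j$ thus determine a homomorphism $\Z^j\to G$. The image of its fundamental class under $\varphi$ is
\[ \varphi(\gamma_{i_1,1})\wedge\dots\wedge\varphi(\gamma_{i_j,j})\in H_j\Bigl(\bigoplus_N\Z;\Q\Bigr). \]
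Infinitely many disjoint sets of indices give infinitely many linearly independent classes.
\end{proof}

\begin{rmk}
All the lines $L_i$ with $i\le i_0$ are handles over the scaffold obtained by sliding $s_0$ as far as $t_{i_0}$. The complex $X$ of $\pi^m$ is therefore infinite-dimensional.
\end{rmk}

\subsection{Vanishing in high degrees}

For a scaffold $A$, let $D(A)$ be the subgraph spanned by its elements of valency two. Let $I(A)$ be the independence complex of $D(A)$, whose simplices are the sets of pairwise non-adjacent vertices.

\begin{lem}\label{lem:morse}
We have
\[ \dim H_j(G;\Q)\le\sum_A\dim\widetilde H_{j-1}(I(A);\Q)_{\Aut(A)}, \]
where $A$ runs over the isomorphism classes of scaffolds.
\end{lem}

\begin{proof}
Since $X$ is contractible and cell stabilizers are finite, the coinvariants $C_*(X;\Q)_G$ compute $H_*(G;\Q)$. Filter this complex by the cardinality of the largest vertex of a cube. The $j$-cubes with largest vertex $A$ correspond to the $(j-1)$-simplices of $I(A)$, the empty simplex included. By Proposition \ref{prop:extend}, the associated graded complex is the sum of the complexes $\widetilde C_{*-1}(I(A);\Q)_{\Aut(A)}$. Rational coinvariants of finite groups are exact, so the spectral sequence of the filtration gives the inequality.
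\end{proof}

The next proposition completes the proof of Theorem C.

\begin{prop}\label{prop:upper}
Let $j\ge m-3$. Then $H_j(G;\Q)$ is finite-dimensional, and it is zero if $j\ge8$.
\end{prop}

\begin{proof}
Suppose that $A$ contributes to the sum in Lemma \ref{lem:morse}, and let $B=A\setminus D(A)$. The components of $D(A)$ are paths and cycles, and $I(A)$ is the join of their independence complexes. No component is a single vertex, since $I(A)$ would then be a cone.

Define the \emph{cost} of a component with $c$ vertices to be $c-1$ for a path and $c$ for a cycle. Deleting a component lowers $\delta$ by its cost. Call a component with two vertices a \emph{pair}. If $\sigma$ is the number of pairs and $\kappa$ is the total cost of the other components, then
\[ r=\delta(B)+\sigma+\kappa. \]

By the K\"unneth formula, $j$ is a sum of integers $j'$, one for each component, such that the independence complex of that component has reduced homology in degree $j'-1$. For a pair, $j'=1$. For a path with $c\ge3$ vertices, Proposition \ref{prop:kozlov} gives $j'=\lfloor(c+1)/3\rfloor\le(c-1)/2$. For a cycle, $j'\le c/2$ for reasons of dimension. Hence
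\begin{equation}\label{eq:defect}
j\le\sigma+\kappa/2\quad\text{and}\quad\delta(B)+\kappa/2\le r-j\le7.
\end{equation}
By Lemma \ref{lem:nine} we have $|B|\le8$, and so $|A|\le8+2(\sigma+\kappa)$. Since $\delta(B)\ge0$, we have $\sigma+\kappa\le r$. Only finitely many isomorphism classes can therefore contribute, which proves the first claim.

Each pair is the interior of a path of length three from a point of $B$ to a line of $B$. These two elements are not incident, as there are no $4$-cycles. If two pairs joined the same point to the same line, an automorphism of $A$ would exchange them and fix everything else. It would interchange two join factors $S^0$ of $I(A)$, and so act by $-1$ on reduced homology. The coinvariants would then vanish.

Thus, if $B$ has $\alpha$ points and $\beta$ lines,
\[ \sigma\le\alpha\beta-e(B)=\alpha\beta-2(\alpha+\beta)+\delta(B). \]
Together with \eqref{eq:defect}, this gives $j\le(\alpha-2)(\beta-2)+3$. As $\alpha+\beta\le8$, we conclude that $j\le7$.
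\end{proof}

\appendix
\stepcounter{section}
\section*{Appendix: Some results on complexes and groups}
\setcounter{thm}{0}

We collect the statements quoted above. The first requires no bound on dimension.

\begin{thm}[{Gromov, see \cite{Leary}; Sageev \cite{Sageev}}]\label{thm:gromov}
A simply connected cube complex whose vertex links are flag complexes is CAT(0), and hence contractible. In such a complex each hyperplane bounds two halfspaces, and the edge distance between two vertices is the number of hyperplanes separating them.
\end{thm}

We use the algebraic torus theorem in the form in which it is quoted in \cite{SW}.

\begin{thm}[\cite{DS}]\label{thm:torus}
Let $H$ be a finitely generated group with a virtually polycyclic subgroup $K$ such that $e(H,K)\ge2$. Then $H$ is virtually polycyclic, or has a non-elementary Fuchsian quotient, or splits nontrivially as an amalgam or HNN extension over a virtually polycyclic subgroup.
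\end{thm}

The following is a standard consequence of the normal form theorems for amalgams and HNN extensions \cite{Serre}.

\begin{prop}\label{prop:split}
Suppose that $H$ splits nontrivially over $C$ and contains no free group of rank two. Then either $H$ is an amalgam in which $C$ has index two in both factors, or $H$ is an ascending HNN extension of $C$.
\end{prop}

\begin{prop}[\cite{Kozlov}]\label{prop:kozlov}
The independence complex of a path with $c$ vertices is contractible if $c\equiv1\pmod3$. Otherwise it is homotopy equivalent to a sphere of dimension $\lfloor(c+1)/3\rfloor-1$.
\end{prop}

It remains to bound the finite subgroups, for a general polygon $\Gamma$ with a scaffold.

\begin{proof}[Proof of Lemma \ref{lem:finite}]
Let $F\le G$ be finite. By condition (2) of Lemma \ref{lem:delta}, the scaffolds containing a given scaffold are closed under intersection. So there is a least scaffold $T_0$ containing all $F$-translates of a given one, and $F$ preserves it.

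We prune $T_0$ in $F$-invariant stages. If $T_i$ has vertices of valency at most one, we delete all of them. If it has none, we consider the subgraph spanned by its vertices of valency two, and delete every component with at least $n-2$ vertices. Each stage is a sequence of deletions of loose pieces, so the process ends at $\cl(\varnothing)$.

Call a deleted vertex \emph{ordinary} if it is removed at a stage of the second kind in a component with exactly $n-2$ vertices, and \emph{exceptional} otherwise. At a stage of the first kind, each deleted vertex lowers $\delta$ by at least one. Deleting a path with $c\ge n-1$ vertices lowers $\delta$ by $c-(n-2)\ge c/(n-1)$, and deleting a cycle with $c$ vertices lowers it by $c$. There are thus at most $(n-1)(r-\rho(\varnothing))$ exceptional vertices.

The ordinary vertices of $T_i\setminus T_{i+1}$ form handles over $T_{i+1}$. An element of $F$ fixing $\cl(\varnothing)$ and all exceptional vertices therefore fixes $T_0$ pointwise, and is trivial by Proposition \ref{prop:extend}. Hence $F$ acts faithfully on a set with at most $|\cl(\varnothing)|+(n-1)(r-\rho(\varnothing))$ elements.
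\end{proof}

\end{document}
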